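\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}

\title{Three-Dimensional Transfinite Chomp Is PSPACE-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gale's game of Chomp \cite{Gale1974} has resisted solution for more than
fifty years, and Gale offered a prize for a complete analysis of its
three-dimensional form \cite{GuyNowakowski2002}. Huddleston and Shurman
extended the game to boards with ordinal side lengths, where it has
regularities that the finite game lacks \cite{HuddlestonShurman2002}. We
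prove that deciding the winner of a three-dimensional position with side
lengths below $\omega^\omega$ is \PSPACE-hard. The rules are unchanged: the
position is a finite union of boxes at the origin, it has no holes, and only
the origin is poisoned. To our knowledge, this is the first hardness theorem
for such positions in any fixed dimension. The corresponding question for
finite boards remains open.

The proof rests on a balancing principle, which gives the Sprague--Grundy
value of every position whose infinite rods have separated lengths: it is the
Nim-sum of those lengths plus the value of an explicit finite game. The
lengths can be chosen so that this finite game is two-dimensional Chomp with
an arbitrary prescribed set of permitted corners, and such a game can evaluate
a quantified Boolean formula. It follows also that finding the winning move
remains \PSPACE-hard when the position is known to have exactly one.
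\end{abstract}

\section{Introduction}

We identify an ordinal with the set of smaller ordinals, so coordinates start
at $0$. A \emph{position} of $d$-dimensional Chomp is a nonempty finite union
$X$ of boxes
\[
        \alpha_1\times\cdots\times\alpha_d,
\]
where the $\alpha_i$ are ordinals. Its elements, called cells, are ordered
coordinatewise. A move at a cell $c\in X$ other than the poisoned origin
replaces $X$ by
\[
        X-c=\{u\in X: u\not\ge c\}.
\]
A player left with only the origin loses. Every play is finite, because every
infinite sequence of cells has an earlier term lying weakly below a later
one. Thus every position is either an $N$-position, won by the player to
move, or a $P$-position, won by the other player.

Boxes with finite sides or sides of length $\omega$ go back to Gale
\cite{Gale1974}. Arbitrary ordinals were studied by Huddleston and Shurman,
who found $P$-positions such as $3\times\omega^\omega$ and
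$2\times2\times\omega^3$ \cite{HuddlestonShurman2002}. From now on all side
lengths are below $\omega^\omega$. As an input to an algorithm, a position is
a list of boxes with sides in Cantor normal form, all integers being written
in unary.

The known positive results concern special families. Byrnes proved an
eventual periodicity theorem for positions with two long rows
\cite{Byrnes2003}. Three-row positions obey the recurrence of Brouwer,
Horv\'ath, Moln\'ar-S\'aska, and Szab\'o \cite{BrouwerEtAl2005}, from which
Sheiner recently deduced that the winning opening move on a $3\times n$ board
is unique \cite{Sheiner2026}. No fast method for finding winning moves in
general is known \cite{FennerRogers2015}. On the negative side, Grier proved
that games on arbitrary finite posets are \PSPACE-complete \cite{Grier2013},
and Hashimoto strengthened this to posets with two levels
\cite{Hashimoto2026}. Bodwin and Grossman showed that a move whose existence
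follows from strategy stealing can be \PSPACE-hard to find
\cite{BodwinGrossman2020}.

These reductions are free to design the poset. In Chomp of fixed dimension
there is no such freedom: a position contains the whole box below each of its
cells, and every cell of that box except the origin is a legal move. A
reduction must therefore account for all these unwanted moves, although they
lead to positions that nobody knows how to solve. We show that in the
transfinite game they can be refuted without solving those positions.

\begin{theorem}[Hardness in three dimensions]\label{thm:main}
It is \PSPACE-hard to decide whether a three-dimensional Chomp position with
side lengths below $\omega^\omega$ is a $P$-position. For the separated
positions defined in Section~\ref{sec:rods}, the problem is \PSPACE-complete
in every fixed dimension $d\ge3$.
\end{theorem}

The argument needs lengths larger than $\omega$. It does not decide the
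complexity of finite Chomp, or of Chomp inside
$\omega\times\omega\times\omega$.

Sections~\ref{sec:rods} and~\ref{sec:balance} determine the values of
separated positions. Sections~\ref{sec:corners} and~\ref{sec:formulas} contain
the reduction.

\section{The core and the rods}\label{sec:rods}

We write $\oplus$ for the Nim-sum. On integers it is binary addition without
carries, and on ordinals below $\omega^\omega$ it acts separately on each
coefficient of the Cantor normal form. We use the Sprague--Grundy theorem for
games in which every play is finite \cite{Conway1976}: the value of a position
is the least ordinal that is not the value of an option, the $P$-positions are
those of value $0$, and the value of a disjunctive sum is the Nim-sum of the
values. The \emph{degree} of a nonzero ordinal is the largest exponent in its
Cantor normal form.

Let $X$ be a position and $n$ a positive integer such that every cell of $X$
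has at most one coordinate that is at least $n$. The \emph{core} of $X$
consists of the cells with all coordinates below $n$. The other cells fall
into finitely many \emph{rods}: a rod in direction $i$ is a nonempty set
consisting of all cells of $X$ that have $i$th coordinate at least $n$ and
prescribed other coordinates. These $d-1$ other coordinates form the
\emph{base} of the rod, and its order type is its \emph{length}.

We call $X$ \emph{separated}, with core size $n$, if the following hold.
\begin{enumerate}
\item[(i)] The length of every rod is a limit ordinal.
\item[(ii)] If two rods have the same direction and bases $u<v$, then the
length of the first has larger degree than the length of the second.
\end{enumerate}
The core size is regarded as part of the input. Every finite position is
separated for large enough $n$.

The \emph{weight} $\tau(X)$ is the Nim-sum of the lengths of the rods. A move
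in the core removes each rod entirely or leaves it untouched, so it leads to
another separated position. The \emph{core game} is the finite game in which
the only permitted moves are the moves in the core that do not change the
weight.

Cut a rod of length
\[
        \omega^{k_1}m_1+\cdots+\omega^{k_r}m_r,
        \qquad k_1>\cdots>k_r\ge1,
\]
into consecutive intervals of types $\omega^{k_1}m_1,\ldots,\omega^{k_r}m_r$.
We call these intervals \emph{segments}, of \emph{levels} $k_1,\ldots,k_r$.

\begin{lemma}[Order between segments]\label{lem:segments}
In a separated position the following hold.
\begin{enumerate}
\item[(a)] If $u<v$ and $u$ lies in a segment, then $v$ lies in the same
segment or in a segment of strictly smaller level.
\item[(b)] A core cell that lies below one cell of a segment lies below all
cells of that segment.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $u$ lie in a rod $R$ of direction $i$, whose length has degree
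$k$. The $i$th coordinate of $v$ is at least $n$, so $v$ lies in a rod $R'$ of
the same direction. If $R'=R$, the assertion holds because the levels decrease
along $R$. Otherwise the base of $R'$ is larger than that of $R$, so $R'$ has
length less than $\omega^k$. The $i$th coordinate of $v$, and hence that of
$u$, is then less than $\omega^k$. Thus $u$ lies in the first segment of $R$,
which has level $k$, whereas all segments of $R'$ have smaller level.

For (b), the coordinate of a core cell in the direction of the rod is less
than $n$. Whether it lies below a cell of the rod therefore depends only on
the base.
\end{proof}

\section{A balancing principle}\label{sec:balance}

In this section we use only Lemma~\ref{lem:segments}. Let $X$ be any poset
partitioned into a finite core and finitely many chains, called segments.
Suppose that each segment has order type $\omega^km$ for positive integers $k$
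and $m$, where $k$ is its level, and that (a) and (b) hold. A move removes an
element and everything above it, and a player who cannot move loses. Every
play is finite, since $X$ is a finite union of well-ordered chains. A
separated Chomp position with its origin deleted is an example.

Let $Y$ be a position reachable from $X$. For a segment $S$ of level $k$,
write the order type of $Y\cap S$ as
\[
        \omega^k m_S(Y)+\rho_S(Y),\qquad \rho_S(Y)<\omega^k,
\]
and put
\[
        \nu_k(Y)=\bigoplus_{S\text{ of level }k}m_S(Y).
\]
Level $k$ is \emph{balanced} in $Y$ if $\nu_k(Y)=0$ and $\rho_S(Y)=0$ for
every segment $S$ of level $k$. The position $Y$ is \emph{balanced} if all
levels are. It is \emph{tilted at level $k$} if $\nu_k(Y)\ne0$ and all levels
larger than $k$ are balanced. Nothing is assumed about the smaller levels.

The next proof adapts a familiar argument: if all but one row of a position is
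fixed, then some length of that row gives a $P$-position
\cite{BrouwerEtAl2005}, \cite[Lemma~2.1]{Sheiner2026}. Transfinite existence
arguments of this kind are developed in \cite{HuddlestonShurman2002}. The
additional point here is that segments much longer than the chosen one do not
contribute to the bound on the required length.

\begin{lemma}[Balancing lemma]\label{lem:tilted}
Every tilted position is an $N$-position.
\end{lemma}

\begin{proof}
Let $Y$ be tilted at level $k$. Since all plays are finite, we may assume by
induction that the lemma holds for every position reachable from $Y$ in one or
more moves.

As in Nim, $\nu_k(Y)\ne0$ gives a segment $A$ of level $k$ and an integer
$0\le m<m_A(Y)$ such that replacing $m_A(Y)$ by $m$ makes the Nim-sum zero.
For $\beta<\omega^k$, let $a_\beta$ be the element of $A$ with index
$\omega^km+\beta$, indices starting at $0$. By
Lemma~\ref{lem:segments}(a), a move at $a_\beta$ changes no segment of level
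at least $k$ other than $A$, and it leaves $m_A=m$.

Let $\mathcal Z$ be the set of positions $Z$, reachable from $Y$ in zero or
more moves, such that $Z$ contains every $a_\beta$, all levels larger than $k$
are balanced in $Z$, and
\[
        \nu_k(Z-a_\beta)=0.
\]
The last condition does not depend on $\beta$, and $Y\in\mathcal Z$. For
$Z\in\mathcal Z$, let $\sigma(Z)$ be the natural sum of
\begin{itemize}
\item the number of core elements in $Z$;
\item the order types of $Z\cap S$, for segments $S$ of level less than $k$;
\item the remainders $\rho_S(Z)$, for segments $S\ne A$ of level $k$.
\end{itemize}
The natural sum adds Cantor normal forms coefficient by coefficient. It is
strictly increasing in each summand, and $\sigma(Z)<\omega^k$ because every
summand is less than $\omega^k$. We prove, by induction on $\sigma(Z)$, that
\begin{equation}\label{eq:claim}
        \text{every $Z\in\mathcal Z$ has a winning move at some }
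        c\le a_{\sigma(Z)}.
\end{equation}
The case $Z=Y$ then gives the lemma.

Put $\beta=\sigma(Z)$ and $W=Z-a_\beta$. If $W$ is a $P$-position, we are
done. Otherwise choose $c\in W$ such that $W-c$ is a $P$-position. If
$c\le a_\beta$, then $Z-c=W-c$, and we are done again. Suppose therefore that
$c\not\le a_\beta$. In particular $c\notin A$. We derive a contradiction.

By the outer induction hypothesis, $W-c$ is not tilted. If $c$ belonged to a
segment $S$ of level $l>k$, then the move would decrease $m_S$, since
$\rho_S(W)=0$, and it would change no other segment of level at least $l$.
This would make $W-c$ tilted at level $l$. Hence $c$ lies in the core or in a
segment of level at most $k$.

By Lemma~\ref{lem:segments}, the move at $c$ therefore leaves $A$ untouched,
and each segment of level larger than $k$ is untouched or emptied. The
remainders at those levels stay zero. As $W-c$ is not tilted, it follows that
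\[
        \nu_l(W-c)=0\qquad\text{for every }l\ge k.
\]
Put $Z'=Z-c$. Since $Z'-a_\beta=W-c$, we have $Z'\in\mathcal Z$.

Moreover, $\sigma(Z')<\beta$. If $c$ lies in the core or in a segment of level
less than $k$, the corresponding summand decreases and no summand increases.
If $c$ lies in a segment $S$ of level $k$, then $\nu_k(W)=\nu_k(W-c)$ shows
that $m_S$ is unchanged. So $\rho_S$ decreases, and again no summand
increases.

By the inner induction hypothesis, $Z'-c'$ is a $P$-position for some
$c'\le a_{\sigma(Z')}<a_\beta$. This $c'$ belongs to $Z'-a_\beta=W-c$, and
\[
        (W-c)-c'=Z'-c'.
\]
Thus the $P$-position $W-c$ has a $P$-position among its options. This
contradiction proves \eqref{eq:claim}.
\end{proof}

\begin{proposition}\label{prop:balanced}
The outcome and the set of winning moves of a balanced position are unchanged
if both players are restricted to core moves that lead to balanced positions.
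\end{proposition}

\begin{proof}
From a balanced position, a move in a segment of level $k$ leads to a position
tilted at level $k$. A core move leaves all remainders zero. Its result is
therefore balanced, or else tilted at the largest level $k$ with $\nu_k\ne0$.
By Lemma~\ref{lem:tilted}, every excluded move leads to an $N$-position. The
assertion follows by induction on the number of core elements.
\end{proof}

\begin{theorem}[Value of a separated position]\label{thm:value}
Let $X$ be a separated Chomp position in any dimension, and let $j$ be its
value in the core game. Then its value in Chomp is
\[
        \tau(X)+j.
\]
\end{theorem}

\begin{proof}
Delete the origin and adjoin two chains, of types $\tau(X)$ and $j$, that are
incomparable with each other and with $X$. Cut the first into segments
according to its Cantor normal form, and add the second to the core. The
resulting poset satisfies (a) and (b) and is balanced. The restricted game of
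Proposition~\ref{prop:balanced} is the sum of the core game of $X$ and a Nim
heap of size $j$, so it is a $P$-position. Hence $X$ has value
$\tau(X)\oplus j$. This equals $\tau(X)+j$, because $\tau(X)$ is zero or a
limit ordinal and $j$ is finite.
\end{proof}

For example, the two-row position with row lengths $\omega^2$ and $\omega$ has
value $\omega^2+\omega$. Condition (ii) cannot be dropped. The rectangle
$2\times\omega^2$, with $n=2$, has weight $0$ and core value $0$, but it can
be moved to the $P$-position $2\times\omega$.

\section{Prescribing the corners}\label{sec:corners}

A \emph{diagram} is a nonempty down-set
$\lambda\subseteq\{0,\ldots,n-1\}^2$. List the minimal elements of
$(\omega\times\omega)\setminus\lambda$ as $(x_0,y_0),\ldots,(x_r,y_r)$, with
\[
        0=x_0<\cdots<x_r,\qquad y_0>\cdots>y_r=0.
\]
These points are the \emph{inner corners} of $\lambda$. The points
$(x_{i+1},y_i)$, for $0\le i<r$, are its \emph{outer corners}.

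Fix an arbitrary set $G\subseteq\{0,\ldots,n\}^2$, and call a diagram
\emph{good} if all its inner and outer corners belong to $G$. The
\emph{corner game} is two-dimensional Chomp on good diagrams, with a move
permitted only if its result is good. We now realize this game in
three-dimensional Chomp.

The \emph{vertices} of a cell $c$ are the four points of $c+\{0,1\}^2$.

\begin{lemma}\label{lem:parity}
A point $b\in\{0,\ldots,n\}^2$ other than $(0,0)$ is a corner of $\lambda$ if
and only if it is a vertex of an odd number of cells of $\lambda$.
\end{lemma}

\begin{proof}
If both coordinates of $b$ are positive, the cells with vertex $b$ form a
$2\times2$ square. The down-set $\lambda$ contains exactly one of them when
$b-(1,1)$ is maximal in $\lambda$, that is, when $b$ is an outer corner. It
contains exactly three when $b$ is an inner corner. If $b$ lies on an axis,
there are two such cells, and $\lambda$ contains exactly one of them precisely
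when $b$ is an inner corner.
\end{proof}

Let $b_1,\ldots,b_s$ be the points of $\{0,\ldots,n\}^2$ outside
$G\cup\{(0,0)\}$. For $c=(x,y)\in\{0,\ldots,n-1\}^2$, put
\[
        e(c)=s+2n-x-y,\qquad
        \alpha(c)=\omega^{e(c)}+\sum_{k:\ b_k\text{ is a vertex of }c}\omega^k,
\]
where the terms are written in decreasing order. Since $e(c)>s$, the degree of
$\alpha(c)$ is $e(c)$. Define
\begin{equation}\label{eq:H}
\begin{split}
 H(\lambda)={}&\{(x,y,z):(x,y)\in\lambda,\ z<\alpha(x,y)\}\\
   &{}\cup\{(x,y,z):(z,y)\in\lambda,\ x<\omega^{e(z,y)}\}.
\end{split}
\end{equation}
The function $e$ is strictly decreasing. Hence $H(\lambda)$ is a down-set and
a union of $2|\lambda|$ boxes, and it is separated with core size $n$. Each
cell $c\in\lambda$ gives two rods: one of length $\alpha(c)$ in the
$z$-direction, and one of length $\omega^{e(c)}$ in the $x$-direction.

\begin{proposition}[Simulation of the corner game]\label{prop:simulation}
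If $\lambda$ is good, then $H(\lambda)$ has the same value in Chomp as
$\lambda$ has in the corner game. Its winning moves are exactly the cells
$(x,y,x)$ such that $(x,y)$ is a winning move in the corner game.
\end{proposition}

\begin{proof}
The leading terms of the two rods belonging to a cell cancel in the Nim-sum.
By Lemma~\ref{lem:parity}, every diagram $\mu$ therefore satisfies
\begin{equation}\label{eq:weight}
        \tau(H(\mu))=\bigoplus_{k:\ b_k\text{ is a corner of }\mu}\omega^k.
\end{equation}
In particular, $H(\mu)$ has weight zero if and only if $\mu$ is good.

A cell $(x,y,z)$ with all coordinates below $n$ lies in $H(\lambda)$ if and
only if $(\min(x,z),y)\in\lambda$. A move there removes the $z$-rods of the
cells $c\ge(x,y)$ and the $x$-rods of the cells $c\ge(z,y)$. If $x\ne z$, then
exactly one of the removed lengths has degree $e(\min(x,z),y)$, and all the
others have smaller degree. Such a move changes the weight.

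Now let $x=z$, and put $\mu=\lambda-(x,y)$. We claim that
\begin{equation}\label{eq:diagonal}
        H(\lambda)-(x,y,x)=H(\mu).
\end{equation}
The set $H(\mu)$ is contained in $H(\lambda)$ and has no cell weakly above
$(x,y,x)$, which gives one inclusion. Conversely, let $(x',y',z')$ belong to
the first set in \eqref{eq:H} and survive the move. If $(x',y')\in\mu$, then
this cell lies in $H(\mu)$. Otherwise $x'\ge x$ and $y'\ge y$, so
$z'<x\le x'$. Then $(z',y')\in\mu$, and, since $x'$ is finite, the cell lies
in the second set defining $H(\mu)$. For cells of the second set in
\eqref{eq:H}, interchange the first and third coordinates in this argument.

By \eqref{eq:weight} and \eqref{eq:diagonal}, the core game of $H(\lambda)$ is
isomorphic to the corner game of $\lambda$. Apply Theorem~\ref{thm:value} and
Proposition~\ref{prop:balanced}.
\end{proof}

\section{Encoding quantified formulas}\label{sec:formulas}

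Let
\[
        \Phi=Q_1v_1\cdots Q_mv_m\ \varphi,
        \qquad Q_j\in\{\forall,\exists\},\quad m\ge1,
\]
where $\varphi$ is a nonempty conjunction of nonempty clauses in
$v_1,\ldots,v_m$. Deciding whether such a formula is true is \PSPACE-complete
\cite{StockmeyerMeyer1973}. We first express $\Phi$ by a game with local
matching rules, in the spirit of tiling games \cite{Chlebus1986}. We then draw
that game along the boundary of a diagram.

There is a row of \emph{slots} $0,1,\ldots,2m+2$. Information is stored in
$m+2$ \emph{registers}: the Boolean variables $v_1,\ldots,v_m$, a register $C$
whose values are the clauses, and a register $\ell$ whose values are the
literals. An \emph{entry} has a slot, a time, and a set of registers called
its \emph{scope}. Every slot has an entry of time $0$ with empty scope. There
is one further entry for each time $1,\ldots,6m$, as follows. Here
$U_j=\{v_j\}$ if $Q_j=\forall$, and $U_j=\emptyset$ if $Q_j=\exists$.
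\[
\begin{array}{c|c|c|l}
\text{time}&\text{slot}&\text{scope}&\\ \hline
4j-3&2j-1&U_j&1\le j\le m\\
4j-2&2j&\{v_j\}&1\le j\le m\\
4j-1&2j-1&\{v_j\}&1\le j\le m\\
4j&2j&\emptyset&1\le j\le m\\
4m+1&2m+1&\{C\}&\\
6m+2-2j&2j&\{C,\ell,v_j\}&1\le j\le m\\
6m+3-2j&2j-1&\{C,\ell\}&2\le j\le m
\end{array}
\]
Entries with consecutive positive times lie in adjacent slots. An entry is
\emph{current at time $t$} if it is the latest entry of its slot with time at
most $t$. Two entries in adjacent slots are \emph{neighbours} if they are
current at some common time.

A \emph{token} is an entry together with an assignment of values to its scope,
subject to two conditions. If the scope contains $\ell$, then $\ell$ is a
literal of $C$. If it contains both $\ell$ and $v_j$, then $\ell$ is not a
literal in the variable $v_j$ made false by the value of $v_j$. For tokens $a$
and $b$, write
\[
        a\to b
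\]
if their entries are neighbours, with $a$ on the left, and their assignments
agree on all common registers. A \emph{configuration} is a sequence of tokens
\[
        a_0\to a_1\to\cdots\to a_{2m+2},
\]
one in each slot. The \emph{token game} starts from the tokens of time $0$. A
move replaces one token by a token of later time in the same slot, so that the
result is again a configuration. A player who cannot move loses.

\begin{lemma}[Evaluation]\label{lem:evaluation}
The second player wins the token game if and only if $\Phi$ is true.
\end{lemma}

\begin{proof}
We first check that the entries must be used in order. Suppose that the
configuration consists of entries current at time $t$, and that a move inserts
a token of time $u$. Then $u>t$. If $u>t+1$, the entry of time $u-1$ lies in
an adjacent slot. Every neighbour of the new entry in that slot has time at
least $u-1>t$, so the result is not a configuration. Hence $u=t+1$. Thus the
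first player moves at the odd times and the second player at the even times.

If $Q_j=\forall$, the first player chooses $v_j$ freely at time $4j-3$, and
the value is copied at time $4j-2$. If $Q_j=\exists$, the move at time $4j-3$
is forced, and the second player chooses $v_j$ freely at time $4j-2$. In both
cases the next two moves are forced and leave the value of $v_j$ in slot
$2j-1$.

The first player chooses a clause at time $4m+1$. The second player then
chooses one of its literals, and the pair $(C,\ell)$ is copied to the left.
The move in an odd slot is always possible. The move in slot $2j$, which
belongs to the second player, is possible with this pair unless $\ell$ is a
false literal in the variable $v_j$. The last move, at time $6m$, also belongs
to the second player. Consequently, once the clause has been chosen, the
second player can win exactly when it contains a true literal. This is the
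usual evaluation game for $\Phi$.
\end{proof}

The copying steps in the table are there to secure the next property, which
will exclude unintended moves in the corner game.

\begin{lemma}[No rectangles]\label{lem:rectangles}
There are no tokens $a\ne a'$ and $b\ne b'$ such that
\[
        a\to b,\qquad a\to b',\qquad a'\to b,\qquad a'\to b'.
\]
\end{lemma}

\begin{proof}
Each end slot has only one token, so we need only consider adjacent slots
among $1,\ldots,2m+1$. We list the scopes of their current entries in order of
time, omitting braces. For slots $2j-1$ and $2j$ the list is
\[
 (\emptyset,\emptyset),\ (U_j,\emptyset),\ (U_j,v_j),\ (v_j,v_j),\
 (v_j,\emptyset),\ (v_j,C\ell v_j),\ (C\ell,C\ell v_j).
\]
Here the left and right entries are replaced alternately, and the last pair is
absent when $j=1$. For slots $2j$ and $2j+1$, with $j<m$, the list is
\[
 (\emptyset,\emptyset),\ (v_j,\emptyset),\ (\emptyset,\emptyset),\
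 (\emptyset,U_{j+1}),\ (\emptyset,v_{j+1}),\ (\emptyset,C\ell),\
 (C\ell v_j,C\ell).
\]
For slots $2m$ and $2m+1$ it is
\[
 (\emptyset,\emptyset),\ (v_m,\emptyset),\ (\emptyset,\emptyset),\
 (\emptyset,C),\ (C\ell v_m,C).
\]
These lists show two facts.
\begin{enumerate}
\item[(1)] The scopes of two neighbours are comparable under inclusion.
\item[(2)] A register in the scope of an entry is missing from the scope of at
most one of its left neighbours, and of at most one of its right neighbours.
\end{enumerate}

Suppose that four tokens as in the statement exist. They cannot use two
entries in each slot. Indeed, the earlier left entry would then be current
together with the later right entry, and the later left entry together with
the earlier right entry, although current entries only become later as time
passes. So assume that $a$ and $a'$ have the same entry $E$; the other case is
symmetric.

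The tokens $a$ and $a'$ differ in some register $w$. Since $b$ and $b'$ agree
with both, neither has $w$ in its scope. By (2), they have the same entry. By
(1), its scope is contained in that of $E$. The assignments of $b$ and $b'$
are then both determined by $a$, so $b=b'$, a contradiction.
\end{proof}

We now construct the corner game. Let $n$ be the number of tokens, which is
polynomial in the size of $\Phi$. Fix an order on the tokens of each entry,
and number all tokens from $0$ to $n-1$ in two ways:
\begin{itemize}
\item for $x(a)$, sort by increasing slot, then by decreasing time, then by
the fixed order;
\item for $y(a)$, sort by decreasing slot, then by decreasing time, then by
the reverse of the fixed order.
\end{itemize}
Every point of $\{0,\ldots,n-1\}^2$ has a unique expression
\[
        \pt ab=(x(b),y(a)).
\]
The two numberings give
\begin{equation}\label{eq:order}
 \pt aa<\pt bb\quad\Longleftrightarrow\quad
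 \text{$a$ and $b$ have the same slot and $a$ has the later time.}
\end{equation}
Put
\[
        G=\{\pt ab: a=b\ \text{ or }\ a\to b\}.
\]
To a configuration $a_0,\ldots,a_{2m+2}$ associate the diagram whose inner
corners are the points $\pt{a_i}{a_i}$. This is possible because these points
form an antichain running from $(0,n-1)$ to $(n-1,0)$. The outer corners are
the points $\pt{a_i}{a_{i+1}}$, so the diagram is good.

\begin{lemma}[Correspondence of moves]\label{lem:moves}
From the diagram of a configuration, the moves of the corner game correspond
bijectively to the moves of the token game, and each leads to the diagram of
the resulting configuration.
\end{lemma}

\begin{proof}
Suppose that a token move replaces $a_i$ by $a$. By \eqref{eq:order}, the
point $\pt aa$ lies strictly below the inner corner $\pt{a_i}{a_i}$ and is
incomparable with all other inner corners. A move there produces the diagram
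of the new configuration.

Conversely, suppose that a move at a cell $c=\pt ab$ produces a good diagram.
The cell $c$ is an inner corner of that diagram, so $a=b$ or $a\to b$. The
only points of $G$ on the axes are $(0,n-1)$ and $(n-1,0)$, and neither is a
cell of the old diagram. Hence both coordinates of $c$ are positive, and the
two extreme inner corners survive.

Let $\pt{a_i}{a_i}$ and $\pt{a_j}{a_j}$ be the inner corners immediately
before and after $c$ in the new diagram. Then
\begin{equation}\label{eq:between}
        x(a_i)<x(b)<x(a_j),\qquad y(a_j)<y(a)<y(a_i).
\end{equation}
The new outer corners $\pt{a_i}{b}$ and $\pt{a}{a_j}$ belong to $G$. Since
$a_i\ne b$ and $a\ne a_j$, this means that
\[
        a_i\to b,\qquad a\to a_j.
\]
In particular, $b$ is in slot $i+1$ and $a$ is in slot $j-1$.

If $a\to b$, then $j=i+1$, so also $a_i\to a_j$. By \eqref{eq:between} we have
$a\ne a_i$ and $b\ne a_j$, which contradicts Lemma~\ref{lem:rectangles}.
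Therefore $a=b$ and $j=i+2$. The old corner $\pt{a_{i+1}}{a_{i+1}}$ has
disappeared, so it lies strictly above $c$. By \eqref{eq:order}, the token $a$
is later than $a_{i+1}$. As $a_i\to a\to a_{i+2}$, replacing $a_{i+1}$ by $a$
is a move of the token game.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\Phi$, construct $G$ and the diagram $\lambda$ of the initial
configuration. By Proposition~\ref{prop:simulation} and
Lemmas~\ref{lem:moves} and~\ref{lem:evaluation},
\[
        H(\lambda)\text{ is a $P$-position}
        \quad\Longleftrightarrow\quad
        \Phi\text{ is true}.
\]
The position $H(\lambda)$ is separated and is a union of at most $2n^2$ boxes.
Each box has two sides of length at most $n$. Its third side is a sum of at
most five powers of $\omega$, with exponents at most $(n+1)^2+2n$. Thus
$H(\lambda)$ can be written down in polynomial time. This proves hardness in
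dimension three, and adding sides of length $1$ gives it in every larger
dimension.

For the upper bound, Theorem~\ref{thm:value} shows that a separated position
is a $P$-position if and only if its weight is zero and it is a $P$-position
of the core game. For fixed $d$ and core size $n$, there are at most $n^d$
core cells and at most $dn^{d-1}$ rods. The length of a rod is the largest
side, in its direction, of an input box meeting it. Hence weights and
permitted moves can be computed in polynomial time. A play of the core game
has fewer than $n^d$ moves, so a depth-first search decides it in polynomial
space.
\end{proof}

Finally, in contrast with what one might hope after a uniqueness theorem such
as that of \cite{Sheiner2026}, uniqueness alone does not make a winning move
easy to find.

\begin{corollary}[Finding a unique winning move]\label{cor:unique}
From a quantified Boolean formula $\Phi$ one can construct, in polynomial
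time, a three-dimensional position $X$ with side lengths below
$\omega^\omega$ and two distinct cells $c_0,c_1\in X$ such that $X$ has
exactly one winning move. This move is $c_0$ if $\Phi$ is true and $c_1$ if
$\Phi$ is false.
\end{corollary}

\begin{proof}
Let $v$ be a new variable. By renaming bound variables and introducing
existential auxiliary variables, write
\[
        (v\wedge\Phi)\vee(\neg v\wedge\neg\Phi)
\]
as a prenex formula $\Psi(v)$ whose quantifier-free part is a conjunction of
clauses. Apply the reduction to $\forall v\,\Psi(v)$, and let $X$ be the
resulting position. The token game has exactly two first moves, which choose
$v=0$ and $v=1$. Let $c_0$ and $c_1$ be the corresponding cells of $X$. By
Proposition~\ref{prop:simulation} and Lemma~\ref{lem:moves}, no other move
wins. By the proof of Lemma~\ref{lem:evaluation}, the move $c_i$ wins if and
only if $\Psi(i)$ is false. Since $\Psi(0)$ is equivalent to $\neg\Phi$ and
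$\Psi(1)$ to $\Phi$, the assertion follows.
\end{proof}

\end{document}
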